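\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\VV{\mathbb{V}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\Yb{\overline{Y}}
\newcommand\surf{\mathbf{S}}
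\newcommand\surfo{\mathbf{S}_{\triangle}}
\newcommand\Stap{\operatorname{Stab}^\circ}
\newcommand\pD[1]{{}^{p}D^{\geq #1}}
\newcommand\RG{R\Gamma}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\setminus{\smallsetminus}
\DeclareMathOperator\FQuad{FQuad}
\DeclareMathOperator\Conf{Conf}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Jac{Jac}
\DeclareMathOperator\Poly{Poly}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\ST{ST}

\title[Vanishing cycles and stability conditions]{Vanishing cycles and higher connectivity of spaces of stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
King and Qiu proved that the principal component of the space of stability conditions on the 3-Calabi-Yau category of an unpunctured marked surface is simply connected. We show that it is $(3g+2b+m-5)$-connected when the surface has genus $g\geq2$, with $b$ boundary components and $m$ marked points. In genus two the next homotopy group is always non-zero, so the bound is exact there.

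The space is homotopy equivalent to a special fibre of an Abel-Jacobi map. The obstruction to a Lefschetz theorem for this fibre is a sheaf of vanishing cycles on the Hodge bundle. We control it by a local vanishing theorem at a pole of order at least three.

\bigskip\noindent
\emph{Key words:} stability condition, quadratic differential, Abel-Jacobi map, vanishing cycle, homotopy group
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the higher homotopy groups of the space of stability conditions associated to a marked surface. We prove that they vanish in a range that grows like three times the genus, and we find the first non-zero one for every marked surface of genus two.

\subsection{Stability conditions and their homotopy groups}

Let $\surf$ be an unpunctured marked surface of genus $g$, with $b\geq1$ boundary components and $m$ marked points, at least one on each component. A triangulation $T$ of $\surf$ has
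\[
 \aleph=4g-4+2b+m
\]
triangles. It determines a Ginzburg dg algebra $\Gamma_T$, and we write $\Stap(\Gamma_T)$ for the principal component of the space of stability conditions \cite{B} on the 3-Calabi-Yau category $\mathcal{D}_{fd}(\Gamma_T)$. Building on Bridgeland-Smith \cite{BS}, King and Qiu \cite{KQ} identified $\Stap(\Gamma_T)$ with a space of framed quadratic differentials and proved that it is simply connected. Qiu \cite{Q} extended this to differentials that also have double poles.

Such spaces were long expected to be contractible. Chen, Huang, Qiu and Yu found counterexamples, first in genus one \cite{CHQY1} and then, by Smith theory, for families of marked surfaces of genus at least three \cite{CHQY2}. The question therefore becomes where the first non-zero homotopy group lies. Our main result (Theorem~\ref{thm:main}) is that, for $g\geq2$,
\begin{equation}\label{eq:range}
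 \pi_j\Stap(\Gamma_T)=0\qquad\text{for}\qquad j\leq\aleph-g-1=3g+2b+m-5 .
\end{equation}
For $g=2$ and any $b$ and $m$, we prove that $\pi_{\aleph-2}\Stap(\Gamma_T)\neq0$, so that \eqref{eq:range} is optimal. For $m=1$ and any $g\geq2$, we show that the first non-zero homotopy group has degree between $3g-1$ and $4g-3=\aleph-2$.

It is natural to expect that $\Stap(\Gamma_T)$ is $(\aleph-3)$-connected in every genus. We do not prove this for $g\geq3$, where \eqref{eq:range} falls short of it by $g-2$.

\subsection{Abel-Jacobi maps and vanishing cycles}

Up to homotopy, $\Stap(\Gamma_T)$ is the zero locus $F$ of an Abel-Jacobi map $A$ on a Teichm\"uller space. Abel-Jacobi maps were used to study fundamental groups of such loci in \cite{DL,Q,Sa}, and to detect non-asphericity in \cite{CHQY1,CHQY2}.

A Lefschetz argument, in the spirit of \cite{DPS}, shows that a tube around the closure of $F$ is $(\aleph-g-1)$-connected. The difficulty is that $F$ is a very special fibre. A quadratic differential can degenerate to the square of a holomorphic 1-form $\omega$: some zeros cancel the poles, and the others collide in pairs at the zeros of $\omega$. At these \emph{resonant} configurations $A$ is not transverse to the collision strata, so $F$ differs from the tube. The difference is measured by a complex of vanishing cycles $\Theta$ on the bundle of non-zero holomorphic 1-forms.

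There are then two steps. (1) We prove that $\Theta$ is pushed into higher degrees wherever $\omega$ vanishes at a chosen pole (Propositions~\ref{pp:local} and~\ref{pp:Theta}). This is the main new point, and it is where we need the pole to have order at least three. (2) The loci where $\omega$ has a given order at the pole are affine over Teichm\"uller space, so Artin's vanishing theorem applies to them (Proposition~\ref{pp:Hodge}). Together these gain $g$ degrees over the bound given by the stalks of $\Theta$.

The non-vanishing in genus two uses convolution of sheaves on the Jacobian. In particular, it uses Weissauer's observation \cite{W} that the top exterior power of the sheaf of the curve is a skyscraper sheaf, up to constant sheaves. The non-vanishing for $m=1$ uses middle-degree classes on an abelian cover of a configuration space, as \cite[Part~I]{CHQY2} does for abelian differentials.

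Our vanishing theorem is homological, and it holds for zeros of arbitrary orders (Theorem~\ref{thm:AJ}). To pass to homotopy groups we use the simple connectedness proved in \cite{KQ}.

\section{Local models}

\subsection{Perverse sheaves}

(See \cite[Chap.~VIII and X]{KS} and \cite[Chap.~6]{Sch} for details.) Our complexes of sheaves of abelian groups are bounded and \emph{weakly constructible}: their cohomology is locally constant along a complex analytic Whitney stratification, with no finiteness condition on the stalks. Dimensions are complex unless stated otherwise.

We write $\cG\in\pD{c}$ if, for each stratum $S$, the complex $i_S^!\cG$ has no cohomology in degrees less than $c-\dim S$. Thus a local system on a manifold of dimension $n$ lies in $\pD{n}$. For a holomorphic function $h$, the complex of \emph{vanishing cycles} is
\[
 \varphi_h\cG=(\RG_{\{\Re h\leq0\}}\cG)|_{\{h=0\}} .
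\]
It is supported on the stratified critical locus of $h$, and its formation commutes with proper direct images. We use the following standard facts.
\begin{itemize}
\item[(P1)] On a manifold of dimension $n$, a complex in $\pD{c}$ has no cohomology in degrees less than $c-n$. Its cohomology sheaf in degree $c-n$ has no non-zero section supported on a nowhere dense analytic subset.
\item[(P2)] The class $\pD{c}$ is preserved by $Rj_*$, when $j$ is the inclusion of an open union of strata, and by direct image under a map that is finite on the support.
\item[(P3)] The functor $\varphi_h$ is exact for the perverse t-structure. If $\varphi_h\cG=0$ for all germs $h$ with $dh\neq0$, then $\cG$ has locally constant cohomology.
\item[(P4)] (Artin vanishing.) Let $\pi\colon S\to M$ be a holomorphic map of manifolds such that small balls in $M$ have Stein preimages. If $\cG\in\pD{c}$ and $R\pi_!\cG$ is weakly constructible, then $R\pi_!\cG\in\pD{c}$.
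\end{itemize}
For a product stratification, the operations $i^*,i^!,j_!,Rj_*$ attached to unions of strata in one factor commute with those in the other.

\subsection{Polynomial models}

For $k\geq0$, let $\Poly_k\cong\CC^k$ be the space of polynomials
$H(\zeta)=\zeta^{k+1}+c_k\zeta^k+\dots+c_1\zeta$.
A list of \emph{weights} is a list $w=(w_1,\dots,w_s)$ of positive integers. We write $|w|$ for its sum.

\begin{definition}\label{def:model}
The \emph{pointed model} of type $(k,w)$ is $\Yb=\Poly_k\times\CC^s$, stratified by the coincidences among $0,z_1,\dots,z_s$, with the polynomial function
\[
 f(H,z)=\sum_{i=1}^s w_iH(z_i)-2\sum_{H'(\sigma)=0}H(\sigma).
\]
Here critical points are counted with multiplicity. The \emph{unpointed model} is the subspace $\{c_k=0\}$ if $k\geq1$, or $\{z_1=0\}$ if $k=0$. It carries the same function and is stratified by the coincidences among the $z_i$ only. In both cases $Y$ denotes the open stratum.
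\end{definition}

Consider a compact Riemann surface $X$ of genus at least two, with distinct points $P_1,\dots,P_b$, a holomorphic 1-form $\omega\neq0$ and arbitrary weighted points $z_1,\dots,z_r$. Let $O\subset X$ consist of the $P_j$, the $z_i$ and the zeros of $\omega$. To $o\in O$ we attach the model $(\Yb_o,f_o)$ of type $(k_o,w^o)$, where $k_o=\ord_o\omega$ and $w^o$ lists the weights of the $z_i$ at $o$. The model is pointed exactly when $o$ is one of the $P_j$.

The following combines period coordinates with the breaking up of zeros (cf.~\cite{HM}).

\begin{lemma}\label{lem:chart}
Over the space of small deformations of $(X,P,\omega,z)$, each $o\in O$ extends to a section, equal to $P_j$ if $o=P_j$, with a local coordinate $\zeta$ centred on it in which $\omega=dH_o$. These can be chosen so that the periods of $\omega$, together with the $H_o$ and the $\zeta(z_i)$, give a local isomorphism to
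\[
 H^1(X,O;\CC)\times\prod_{o\in O}\Yb_o .
\]
The same holds for $X=\CC$, $P_1=0$ and $\omega=dH$, with $H$ varying in $\Poly_k$.
\end{lemma}

\begin{proof}
The coordinates $\zeta$ exist by the versality of the standard unfolding of $\zeta^{k+1}$. In the pointed case one then translates the origin to $P_j$. Adding a point $z_i$ adds one coordinate, either $\zeta(z_i)$ or a period, so we may suppose that $r=0$.

Put $D=\dv\omega+\sum P_j$. The tangent space is the first hypercohomology of the Lie derivative $T_X(-\sum P_j)\to K_X$, $v\mapsto d(\omega(v))$. This complex is isomorphic to $d\colon\mathcal O(-D)\to K_X$. Comparing it with $d\colon\mathcal O(-O)\to K_X$ gives
\[
 0\to\bigoplus_{o\in O}\mathfrak m_o/\mathfrak m_o^{D(o)}\to\mathbb H^1\to H^1(X,O;\CC)\to0 .
\]
The right-hand map is the derivative of the periods. The left-hand term consists of the deformations that add an exact form to $\omega$ in discs around $O$. On it, the derivative of the coefficients of the $H_o$ is an isomorphism.

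For $X=\CC$, the divisor $D$ has degree $k+1$. The same conclusion holds because polynomials of degree at most $k$ map isomorphically to $H^0(\mathcal O_D)$.
\end{proof}

\subsection{Vanishing at a pole}

Fix an integer $p\geq3$ and a pointed model with $|w|=p+2k$. Let $\tau\in\CC$ act on $\Yb$ by
\[
 \tau\cdot(H,z)=\big(e^{\tau}H(e^{-\tau/(k+1)}\zeta),\ e^{\tau/(k+1)}z\big),
\]
and let $\eta$ be the holomorphic vector field generating this action. All coordinates have positive weight, and $\eta(f)=f$. The monomial $a=\prod z_i^{w_i}$ satisfies $\eta(\log a)=d_k$, where
\begin{equation}\label{eq:dk}
 d_k=\frac{p+2k}{k+1}=2+\frac{p-2}{k+1}.
\end{equation}
Since $p>2$, the sequence $d_k$ is strictly decreasing.

Choose a smooth function $\rho>0$ on $\Yb\setminus0$ with $\rho(\tau\cdot y)=e^\tau\rho(y)$ for real $\tau$. Choose also a Hermitian metric on $\Yb\setminus0$ that is invariant under real $\tau$. The set $\{\rho=1\}$ is compact, so the metric is complete and $\eta$ is bounded.

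\begin{lemma}\label{lem:field}
On $\{a\neq0\}\subset\Yb$ there is a smooth vector field $u$ of type $(1,0)$, tangent to the strata, such that $u(f)=1$ and
\begin{equation}\label{eq:bound}
 \|u\|+|u(\log a)|\leq C\rho^{-1}\big(|a|/\rho^{d_k}\big)^{-\theta}
\end{equation}
for some constants $C$ and $0\leq\theta<1/d_k$.
\end{lemma}

\begin{proof}
As $|a|/\rho^{d_k}$ is bounded, the right-hand side of \eqref{eq:bound} is at most a constant times $|a|^{-1/d_k}$. We argue by induction on $k$. It suffices to construct $u$ near each point $y_0$ of $\{\rho=1\}$, with a bound $C|a|^{-\theta}$. We can then patch along $\{\rho=1\}$ by a finite partition of unity and extend by homogeneity.

Use the chart of Lemma~\ref{lem:chart} at $y_0$. Its periods are the values $H(o)$ for $o\neq0$, and
\[
 f=\sum_{o}f_o+\sum_{o\neq0}n_oH(o),\qquad n_o=|w^o|-2k_o .
\]
Moreover, $a$ is a holomorphic unit times the corresponding monomial $a_0$ of the factor $\Yb_0$.

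If $n_o\neq0$ for some $o\neq0$, take $u=n_o^{-1}\partial/\partial H(o)$. It annihilates $a_0$, so $\theta=0$ will do.

Otherwise $|w^0|=p+2k_0$. Here $k_0<k$, because $k_0=k$ would put all the critical points and all the $z_i$ at the origin, giving $y_0=0$. In particular this case does not occur for $k=0$. Take the field on the factor $\Yb_0$ given by induction. Near the origin of $\Yb_0$, the Euclidean norm is at most a constant times the invariant norm. So both $\|u\|$ and $|u(\log a)|$ are at most a constant times $|a|^{-1/d_{k_0}}$. Finally $1/d_{k_0}<1/d_k$, by \eqref{eq:dk}.
\end{proof}

The function $f$ may have a critical locus of dimension $k$ on $\Yb$. Nevertheless, its vanishing cycles at the origin obey the same bound as for an isolated critical point.

\begin{proposition}\label{pp:local}
Let $\Yb$ be a pointed model with $|w|=p+2k$ and $p\geq3$. For every local system $\cL$ on $Y$,
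\[
 H^j\big(Y,\,Y\cap\{\Re f>0\};\cL\big)=0\qquad\text{for }j<\dim Y.
\]
\end{proposition}

\begin{proof}
Let $\Yb_1=\{a=1\}$, a smooth affine variety of dimension $n=\dim Y-1$, and put $Y_1=Y\cap\Yb_1$. We first show that $f$ is tame on $\Yb_1$ (cf.~\cite{Br}). The field $v=u-d_k^{-1}u(\log a)\,\eta$ is tangent to $\Yb_1$ and to its strata, and
\[
 v(f)=1-d_k^{-1}u(\log a)\,f .
\]
On $\Yb_1$, the right-hand side of \eqref{eq:bound} is $C\rho^{\theta d_k-1}$, which tends to $0$ at infinity. Hence, over any closed disc in $\CC$ and outside a compact set, $v/v(f)$ is a bounded lift of $\partial/\partial f$ tangent to the strata.

The stratified critical locus of $f|_{\Yb_1}$ is an affine variety on whose components $f$ is constant. By the above it is compact, so it is finite. Also $0$ is not a critical value, because $v(f)=1$ where $f=0$.

Bounded lifts can be integrated, as the metric is complete. So $f\colon Y_1\to\CC$ is a locally trivial fibration away from the critical values. Over a small disc around a critical value $c$, it is trivial outside Milnor balls around the critical points. The cohomology $M_c^j$ of the preimage of this disc, relative to a nearby fibre, is therefore the sum of the stalks of $\varphi_{f-c}Rj_*\cL$ at these points, where $j\colon Y_1\to\Yb_1$ is the inclusion. This complex has finite support and lies in $\pD{n}$, by (P2) and (P3). Thus $M_c^j=0$ for $j<n$.

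Now $(\tau,y)\mapsto\tau\cdot y$ is an infinite cyclic covering $\CC\times Y_1\to Y$. By the Cartan-Leray spectral sequence, it suffices to prove the vanishing on this cover. There the preimage of $\{\Re f>0\}$ deformation retracts to
\[
 Y'=\{(\tau,y)\in\CC\times Y_1 : f(y)=e^{-\tau}\}.
\]
So we must show that the relative cohomology $H^j(Y_1,Y')$ of the projection $Y'\to Y_1$ vanishes for $j\leq n$.

Let $N\subset Y_1$ and $N'\subset Y'$ be the preimages of a small disc around $0$. Then $N'\to N$ is a homotopy equivalence, both spaces being equivalent to a fibre of $f$. Join the disc to the critical values by disjoint paths, and take all lifts of these paths to the $\tau$-plane. This gives
\[
 H^j(Y_1,N)=\prod_cM_c^j,\qquad H^j(Y',N')=\prod_c\prod_{\ZZ}M_c^j,
\]
and the pull-back is the diagonal map. It is injective, so $H^{j+1}(Y_1,Y')$ is its cokernel. This vanishes for $j<n$, as required.
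\end{proof}

\section{Abel-Jacobi fibres}\label{sec:AJ}

\subsection{The Abel-Jacobi map}\label{sec:setup}

Fix $g\geq2$, weights $w_1,\dots,w_r$ and integers $p_1,\dots,p_b$ with
\[
 p_1\geq3,\qquad \sum w_i-\sum p_j=4g-4 .
\]
No condition is imposed on the other $p_j$. Let $\cX\to\cT_g$ be the universal curve over Teichm\"uller space. Let $B$ be the complement of the diagonals in the fibre power $\cX^b$. Its points are written $(X,P_1,\dots,P_b)$, and $K$ denotes the canonical class of $X$.

Let $\VV\to B$ be the bundle with fibre $H^0(X,K)^*$, the universal cover of $\Jac X$. Let $Z\to B$ parametrise tuples $z\in X^r$ together with a lift $A\in H^0(X,K)^*$ of
\[
 \sum w_iz_i-\sum p_jP_j-2K\in\Jac X .
\]
Then $Z$ is a manifold, stratified by the coincidences among the $z_i$ and $P_j$, and $A\colon Z\to\VV$ is proper. Write $j\colon Z^\circ\to Z$ for the open stratum, and put
\[
 Z_0=\{A=0\},\qquad F^\circ=Z_0\cap Z^\circ .
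\]
The universal cover of any component of $Z^\circ$ is the contractible Teichm\"uller space $\cT=\cT_{g,r+b}$.

\begin{definition}
An \emph{Abel-Jacobi fibre} $F\subset\cT$ is the preimage of $F^\circ$ under such a covering map.
\end{definition}

Let $\cL$ be the local system on $Z^\circ$ obtained as the direct image of the constant sheaf $\QQ/\ZZ$ on $\cT$, and put $\cG=Rj_*\cL$. Then
\begin{equation}\label{eq:coeff}
 H^*(Z;\cG)=H^*(\cT;\QQ/\ZZ),\qquad H^*(F^\circ;\cL)=H^*(F;\QQ/\ZZ).
\end{equation}
We compare both with $H^*(Z_0;\cG)$, which plays the role of the cohomology of a tube around the closure of $F$.

\begin{proposition}\label{pp:tube}
The restriction $H^j(Z;\cG)\to H^j(Z_0;\cG)$ is an isomorphism for $j<r-g$.
\end{proposition}

\begin{proof}
The stratified space $Z$ is topologically locally trivial over $B$, and $Z_0$ is proper over $B$. So both direct images on $B$ can be computed fibrewise. Fix a point of $B$, put $V=H^0(X,K)^*$, and let $\cK$ be the complex $RA_*\cG$ on $V$. By the Leray spectral sequence, it suffices to show that $H^j(V,\{0\};\cK)=0$ for $j\leq r-g$.

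Let $h$ be a germ of a function on $V$ with $dh\neq0$. At a point $v$, the covector $dh(v)$ is a non-zero 1-form $\omega$ on $X$. At a stratified critical point of $h\circ A$ over $v$, each $z_i$ is either a $P_j$ or a zero of $\omega$. Indeed, otherwise moving all the points that lie at $z_i$ would change $h\circ A$ to first order, as their total weight is positive. Hence $A$ is finite on the support of $\varphi_{h\circ A}\cG$, and $\varphi_h\cK\in\pD{r}$ by (P2) and (P3).

By (P3), the perverse truncation ${}^p\tau_{<r}\cK$ is therefore locally constant, and it has no cohomology relative to $\{0\}$. So we may suppose that $\cK\in\pD{r}$. By (P1), the relative cohomology then vanishes below degree $r-g$. In degree $r-g$ it consists of the sections of the lowest cohomology sheaf that vanish near $0$. Such a section vanishes on the connected open stratum of $V$, so it is zero by (P1).
\end{proof}

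\subsection{Resonance}

Let $\Omega\to B$ be the bundle of non-zero holomorphic 1-forms. It is stratified by the multiplicities of the zeros of $\omega$ and its orders at the $P_j$. On $\cW=Z\times_B\Omega$, consider
\[
 \Phi=\langle A,\omega\rangle,\qquad \Psi=\varphi_\Phi(\mathrm{pr}^*\cG),
\]
where $\mathrm{pr}\colon\cW\to Z$ is the projection.

\begin{definition}
The \emph{resonance locus} $\cR\subset\cW$ is defined by $A=0$ and the equality of divisors $\sum w_iz_i=\sum p_jP_j+2\dv\omega$. The projection $q\colon\cR\to\Omega$ is a finite map.
\end{definition}

\begin{lemma}\label{lem:support}
The complex $\Psi$ is supported on $\cR$. The map $A$ is transverse to the zero section along $F^\circ$.
\end{lemma}

\begin{proof}
The lift $A$ is given by integration over a 1-chain with boundary $\sum w_iz_i-\sum p_jP_j-2\dv\omega$, which can be chosen to vary continuously. In the chart of Lemma~\ref{lem:chart} at a point of $\cW$, we thus have
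\begin{equation}\label{eq:Phi}
 \Phi=\int_\gamma\omega+\sum_{o\in O}f_o ,
\end{equation}
where $\gamma\in H_1(X,O;\ZZ)$ is the class of this chain at the given point. If $\gamma\neq0$, then varying the periods shows that $\Phi$ is a stratified submersion. If $\gamma=0$, then the point lies in $\cR$.

Over $Z^\circ$, the coefficient of $P_1$ in $\partial\gamma$ is negative, so $d\Phi\neq0$. Along $F^\circ$ this says that $\langle dA,\omega\rangle\neq0$ for all $\omega\neq0$.
\end{proof}

Put $\Theta=q_*\Psi$, a complex on $\Omega$. The next lemma is a form of Sato's triangle (cf.~\cite[\S4.3]{KS}).

\begin{lemma}\label{lem:triangle}
There is an exact triangle
\[
 \RG(Z_0;\cG)\to\RG(F^\circ;\cL)\to\RG(\Omega;\Theta)[2g]\xrightarrow{+1}.
\]
\end{lemma}

\begin{proof}
Consider $\mathcal S=\RG_{\{\Re\Phi\leq0\}}\mathrm{pr}^*\cG$, at first on the whole vector bundle over $Z$ in which $\omega=0$ is allowed. Its direct image on $Z$ is $\RG_{Z_0}\cG$, because $\{\Re\Phi>0\}$ is a bundle of half-spaces over $Z\setminus Z_0$. Its local cohomology along $\{\omega=0\}$ is $\cG[-2g]$. Removing the zero section gives a triangle
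\[
 \cG[-2g]\to\RG_{Z_0}\cG\to R\mathrm{pr}_*(\mathcal S|_{\cW})\xrightarrow{+1}.
\]
Restrict it to $Z_0$ and take cohomology. The middle term becomes $\RG_{F^\circ}(Z^\circ;\cL)$, which is $\RG(F^\circ;\cL)[-2g]$ by transversality. Since $\mathcal S$ is constant along the rays $\RR_{>0}\,\omega$, we may treat $\mathrm{pr}$ as a sphere bundle and apply proper base change. So the last term becomes $\RG(Z_0\times_B\Omega;\Psi)=\RG(\Omega;\Theta)$.
\end{proof}

Let $\Omega_k\subset\Omega$ be the submanifold where $\ord_{P_1}\omega=k$. By (P2) and (P3), we have $\Theta\in\pD{\dim\cW}$. Restriction to a submanifold of codimension $k$ can lose $k$ in such a bound. Proposition~\ref{pp:local} shows that here nothing is lost.

\begin{proposition}\label{pp:Theta}
The complex $\Theta$ is weakly constructible for the stratification of $\Omega$, and $\Theta|_{\Omega_k}\in\pD{\dim\cW}$ for all $k$.
\end{proposition}

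\begin{proof}
At a point of the support of $\Psi$ we have $\gamma=0$ in \eqref{eq:Phi}. So $\Psi$ is locally constant in the period directions, and these parametrise the stratum of $\Omega$. This proves the first claim.

If the point lies over $\Omega_k$, write the chart as $\Yb\times\cW'$ and $\Phi=f+f'$, where $(\Yb,f)$ is the pointed model at $P_1$. By resonance, the weights of this model have sum $p_1+2k$, and $q^{-1}(\Omega_k)$ is locally $\cR\cap(\{0\}\times\cW')$. The restriction of $\RG_{\{\Re f\leq0\}}\mathrm{pr}^*\cG$ to $\{0\}\times\cW'$ is $Rj'_*\cM$. Here $j'$ is the inclusion of the open stratum of $\cW'$, and $\cM$ is a locally constant complex with stalk $\RG(Y,Y\cap\{\Re f>0\};\cL)$.

We have the Sebastiani-Thom isomorphism (cf.~\cite{M})
\begin{equation}\label{eq:ST}
 \Psi|_{\{0\}\times\cW'}\cong\varphi_{f'}(Rj'_*\cM).
\end{equation}
To see this, work in $U\times U'$, where $U=Y\cap\{\rho<\epsilon\}$ and $U'$ is the open stratum of a neighbourhood on which $|f'|\ll\epsilon$. We must compare
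\[
 \{\Re(f+f')>0\}\subset\{\Re f>0\}\cup\{\Re f'>0\}.
\]
Over a point of $U'$ where $\Re f'=t$, this is the inclusion of $U\cap\{\Re f>-t\}$ into $U$ if $t>0$, and into $U\cap\{\Re f>0\}$ if $t\leq0$. Both are homotopy equivalences, because $f$ is quasi-homogeneous and $|t|\ll\epsilon$. Since the projections to $U'$ are submersions, the inclusion is an isomorphism on homology with any local coefficients, and hence on cohomology. This gives \eqref{eq:ST}.

By Proposition~\ref{pp:local}, $\cM$ has no cohomology below degree $\dim\Yb$. So \eqref{eq:ST} lies in $\pD{\dim\Yb+\dim\cW'}$, by (P2) and (P3). As $q$ is finite, the result follows.
\end{proof}

\subsection{Cohomology of the Hodge bundle}

We now turn these local bounds into a global one. We write $\Conf$ for ordered configuration spaces.

\begin{proposition}\label{pp:Hodge}
We have $H^i(\Omega;\Theta)=0$ for $i<r+g$.
\end{proposition}

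\begin{proof}
Put $c=\dim\cW=(3g-3)+b+r+g$. It suffices to treat the extension by zero $\Theta_k$ of each $\Theta|_{\Omega_k}$. Let $\widehat\Omega\supset\Omega$ be the bundle of non-zero 1-forms over all of $\cX^b$, where the $P_j$ may collide. Let $\cE$ be the derived direct image of $\Theta_k$ on $\widehat\Omega$, so that $H^*(\Omega;\Theta_k)=H^*(\widehat\Omega;\cE)$.

The support of $\cE$ is covered by the disjoint locally closed submanifolds
\[
 S_{l,J}=\{\ord_{P_1}\omega=k+l,\ \text{ and }P_j=P_1\iff j\in J\cup\{1\}\},
\]
for $l\geq0$ and $J\subset\{2,\dots,b\}$. Fix $S=S_{l,J}$. We claim that
\begin{equation}\label{eq:claim}
 \cE|_S\in\pD{c-|J|}.
\end{equation}

Apply Lemma~\ref{lem:chart} to $(X,P_1,\omega)$, with the other $P_j$ in the role of the $z_i$. Near $S$, the locus $\{\ord_{P_1}\omega\geq k\}$ is then a stratified product $\CC^l\times\CC^J\times S$. Here $\CC^l=\Sym^l\CC$ records the $l$ further zeros of $\omega$ near $P_1$, and $\CC^J$ records the $P_j$ with $j\in J$. Let $\iota$ be the inclusion of $\Sym^l\CC^*$ in $\Sym^l\CC$.

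Let $\sigma$ be a stratum of $S$. If two of the $P_j$ with $j\notin J$ coincide on $\sigma$, then $i_\sigma^!(\cE|_S)=0$. Otherwise its stalk is
\begin{equation}\label{eq:stalk}
 \RG\big(\Sym^l\CC\times\Conf_J(\CC^*);\ \iota_!\mathcal F\big),
\end{equation}
where $\mathcal F\in\pD{c-\dim\sigma}$ is the local cohomology of $\Theta|_{\Omega_k}$ along $\sigma$ in the last factor, restricted to a slice. The strata of $\mathcal F$ are given by coincidences of points, so they are locally trivial over $\Conf_J(\CC^*)$. Its restriction $\mathcal F_y$ to the fibre over $y\in\Conf_J(\CC^*)$ lies in $\pD{c-\dim\sigma-|J|}$.

Embed $\Sym^l\CC$ in $\Sym^l\PP^1=\PP^l$. Locally, $\PP^l$ is the stratified product of a factor for the points near $\infty$ and a factor for the others. So extension by zero across the divisors containing $0$ commutes with the direct image $Rj_{\infty*}$ across those containing $\infty$. Therefore
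\[
 \RG(\Sym^l\CC;\iota_!\mathcal F_y)=\RG_c\big(\Sym^l(\PP^1\setminus0);Rj_{\infty*}\mathcal F_y\big).
\]
The space on the right is affine. By (P2) and (P4), this complex has no cohomology below degree $c-\dim\sigma-|J|$. The same then holds for \eqref{eq:stalk}, which proves \eqref{eq:claim}.

Let $\pi\colon\widehat\Omega\to\cT_g$ be the projection. Its restriction to $S$ is an affine morphism. Indeed, on $\{\ord_{P_1}\omega\geq k+l\}\subset\PP H^0(X,K)\times X$, the coefficient of order $k+l$ of $\omega$ at $P_1$ is a section of $\mathcal O(1)\boxtimes K^{k+l+1}$. This bundle is ample, since $g\geq2$, so the locus where the section is non-zero is affine over $\cT_g$. We obtain $S$ from this locus by taking a $\CC^*$-bundle and fibre products with the family of affine curves $X\setminus P_1$.

Let $\cE_S$ be the extension of $\cE|_S$ by zero. It is locally constant along $\CC^*$-orbits, and $\widehat\Omega/\CC^*$ is proper over $\cT_g$. Hence $R\pi_!\cE_S$ is weakly constructible. Moreover $R\pi_*\cE_S=R\pi_!\cE_S[1]$, because $\widehat\Omega\cong(\widehat\Omega/\RR_{>0})\times\RR$. By \eqref{eq:claim} and (P4),
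\[
 R\pi_*\cE_S\in\pD{c-|J|-1}\subset\pD{c-b}.
\]
By (P1), $H^i(\widehat\Omega;\cE_S)=0$ for $i<c-b-(3g-3)=r+g$. Since $\cE$ is an iterated extension of the finitely many $\cE_S$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:AJ}
Suppose that $r>g\geq2$ and $p_1\geq3$. Then every Abel-Jacobi fibre $F$ is non-empty and
\[
 \widetilde H_j(F;\ZZ)=0\qquad\text{for }j\leq r-g-1.
\]
Consequently, if $Z'$ is a covering space of $Z^\circ$ and $F'$ is the preimage of $F^\circ$, then $H^j(Z',F';\QQ)=0$ for $j\leq r-g$.
\end{theorem}

\begin{proof}
Propositions~\ref{pp:tube} and~\ref{pp:Hodge} and Lemma~\ref{lem:triangle} give $H^j(Z;\cG)\cong H^j(F^\circ;\cL)$ for $j\leq r-g-1$. By \eqref{eq:coeff}, in this range $\operatorname{Hom}(H_j(F;\ZZ),\QQ/\ZZ)$ is $\QQ/\ZZ$ for $j=0$ and is zero otherwise. This proves the first statement. Thus $H_j(\cT,F;\ZZ)=0$ for $j\leq r-g$, and the second follows from the Cartan-Leray spectral sequence.
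\end{proof}

\section{Stability conditions via Abel-Jacobi fibres}

\subsection{Framed quadratic differentials}

Let $\surf$ be a marked surface of genus $g\geq2$ with $m_j\geq1$ marked points on its $j$th boundary component. Let $\surfo$ be $\surf$ together with $\aleph$ interior points, the decorations.

An \emph{$\surfo$-framed quadratic differential} consists of a compact Riemann surface $X$, a quadratic differential $\phi$ with simple zeros and with poles of orders $m_j+2$, and an isotopy class of diffeomorphisms from $\surfo$ to the real blow-up of $X$ at the poles. The diffeomorphisms take the decorations to the zeros, and the marked points to the asymptotic horizontal directions. Write $\FQuad(\surfo)$ for the moduli space. Omitting the decorations gives $\FQuad(\surf)$.

\begin{theorem}[{\cite[Thm.~4.13, Thm.~4.16 and Cor.~4.17]{KQ}}]\label{thm:KQ}
Every component of $\FQuad(\surfo)$ is isomorphic to $\Stap(\Gamma_T)$ and is simply connected. It covers $\FQuad(\surf)$, with the spherical twist group $\ST(\Gamma_T)$ as covering group.
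\end{theorem}

We say that the data of \S\ref{sec:setup} are \emph{of type $\surf$} if $r=\aleph$, all $w_i=1$ and $p_j=m_j+2$.

\begin{lemma}\label{lem:F}
The space $\Stap(\Gamma_T)$ is homotopy equivalent to an Abel-Jacobi fibre of type $\surf$.
\end{lemma}

\begin{proof}
Recording the zeros and poles maps $\FQuad(\surfo)$ onto the locus $F_{\mathrm{all}}\subset\cT$ where $\sum z_i-\sum p_jP_j\sim2K$. The possible $\phi$ form a $\CC^*$-bundle over $F_{\mathrm{all}}$. The space $\FQuad(\surfo)$ is a $\ZZ^b$-covering of this bundle, where the $j$th generator rotates the $j$th boundary component by one marked point.

Scaling $\phi$ lifts to an action of $\CC$, in which a full turn rotates every boundary component by one marked point. So the action is free, and $\FQuad(\surfo)/\CC$ is a $\ZZ^b/\ZZ$-covering of $F_{\mathrm{all}}$. This covering is trivial. To see this, fix arcs in $\surfo$ from a marked point on the first boundary component to one on each of the others. Their winding numbers relative to the horizontal foliation are locally constant, and they distinguish the sheets.

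Hence $\Stap(\Gamma_T)$ is a $\CC$-bundle over a component of $F_{\mathrm{all}}$. Choose the lift $A$ on $\cT$ that vanishes on this component. Its zero locus $F$ is a union of components of $F_{\mathrm{all}}$, and it is connected by Theorem~\ref{thm:AJ}.
\end{proof}

For the rest of the paper we pull back $\cX$, $\VV$, $Z$ and $F^\circ$ to the contractible universal cover $\widetilde B=\cT_{g,b}$ of $B$, keeping the notation. If $F$ is $(r-2)$-connected, then the pair $(Z^\circ,F^\circ)$ is $(r-1)$-connected. So, to bound the connectivity of $F$ from above, it is enough to find a non-zero class in $H^{r-1}(Z^\circ,F^\circ)$, with any local coefficients.

\subsection{Convolution in genus two}

Let $g=2$. We use complexes of $\QQ$-sheaves on the relative Picard variety $\Pic\to\widetilde B$, and their convolution $*$ over $\widetilde B$ (cf.~\cite{W}). For a section $L$ of $\Pic^d$, let $\delta_L$ be the constant sheaf on its image. Let $e_L\colon\VV\to\Pic^d$ be the covering that takes the zero section $s$ to $L$. Define an exact functor
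\[
 E_L(\cK)=R\!\operatorname{Hom}(\mathcal A,e_L^*\cK),
\]
where $\mathcal A$ is the cone of the Gysin map $s_*\QQ[-4]\to\QQ_\VV$. There is then a triangle
\[
 E_L(\cK)\to\RG(\VV;e_L^*\cK)\to\RG_{s}(\VV;e_L^*\cK)[4]\xrightarrow{+1}.
\]
We write $E_L^j$ for the cohomology of $E_L$. Clearly $E_{L+L'}(\cK*\delta_{L'})=E_L(\cK)$, and the triangle gives
\begin{equation}\label{eq:delta}
 E^j_L(\delta_{L'})=H^{j+3}_{\{L=L'\}}(\widetilde B;\QQ)\qquad\text{for }j<0.
\end{equation}

Call a complex \emph{negligible} if its cohomology is locally constant along the fibres of $\Pic\to\widetilde B$. Convolution with any complex preserves this property. Also $E_L$ vanishes on negligible complexes, since their pull-backs to $\VV$ come from $\widetilde B$. We write $\approx$ for isomorphism modulo negligible complexes.

For $J\subset\{1,\dots,b\}$, put $P_J=\sum_{j\in J}P_j$. Let $\cC_J$ be the derived direct image of $\QQ[1]$ under $\cX\setminus P_J\to\Pic^1$, and write $\cC=\cC_{\{1,\dots,b\}}$. There are triangles
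\begin{equation}\label{eq:CJ}
 \cC_J\to\cC\to\bigoplus_{j\notin J}\delta_{P_j}\xrightarrow{+1}.
\end{equation}

\begin{lemma}\label{lem:det}
The complex $\cC_J^{*(2+|J|)}$ has a direct summand $\approx\delta_{K+P_J}$.
\end{lemma}

\begin{proof}
Put $n=2+|J|$ and take the summand given by the direct image of $\QQ[n]$ from $\Sym^n(X\setminus P_J)$. This space is the complement in $\Sym^nX$ of a normal crossing divisor, whose closed strata are $P_I+\Sym^{n-|I|}X$ for $I\subset J$. So the summand is an iterated extension of the direct images of $\QQ[n-|I|]$ from these strata.

For $I\neq J$ the stratum is a projective bundle over $\Pic^n$, and its contribution is negligible. For $I=J$ it is the blow-up of $\Pic^n$ at $K+P_J$, and it contributes $\QQ[2]\oplus\delta_{K+P_J}$.
\end{proof}

\begin{lemma}\label{lem:E}
Let $D=\sum n_jP_j$ be a divisor of degree $n\geq1$, with coefficients of any sign. Then $E_D^j(\cC^{*n})=0$ for $j\leq-2$. Moreover $E_D^{-1}(\cC^{*n})$ embeds in $H^{r-1}(Z^\circ,F^\circ;\QQ)$, for the data $r=4+2b+n$, $w_i=1$ and $p_j=n_j+2$.
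\end{lemma}

\begin{proof}
Some $p_j$ is at least $3$, so the results of Section~\ref{sec:AJ} apply after renumbering. Put $L=2K+\sum p_jP_j$. By Lemma~\ref{lem:det}, used twice with $J=\{1,\dots,b\}$, the complex $E_D(\cC^{*n})$ is a summand of $E_L(\cC^{*r})$.

Let $Z^*\subset Z$ be the locus where no $z_i$ equals any $P_j$, and put $F^*=Z_0\cap Z^*$. A stratum of $Z^*$ with $r'$ distinct points $z_i$ is a covering of the space $Z^\circ$ for a list of $r'$ weights. By Lemma~\ref{lem:support}, $A$ is transverse to the zero section on each such stratum. So the Thom isomorphism gives
\[
 E_L^j(\cC^{*r})=H^{j+r}(Z^*,F^*;\QQ).
\]
In the Gysin sequences, the stratum contributes its own relative cohomology in degree $j+r-2(r-r')$. Suppose that $j<0$. For $r'\leq2$ this degree is negative, as $r\geq7$. For $r'>2$ the contribution vanishes when $j\leq r-r'-2$, by Theorem~\ref{thm:AJ}. Thus nothing contributes for $j\leq-2$, and only the open stratum contributes for $j=-1$.
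\end{proof}

\begin{proposition}\label{pp:two}
If $\surf$ has genus two, then $H^{\aleph-1}(Z^\circ,F^\circ;\QQ)\neq0$ for the data of type $\surf$.
\end{proposition}

\begin{proof}
Put $D=\sum m_jP_j$. By Lemma~\ref{lem:E}, it suffices to show that $E_D^{-1}(\cC^{*m})\neq0$. If $m=1$, then $\cC$ has no local cohomology along $D=P_1$. So $E_D^{-1}(\cC)$ is $H^0$ of a covering space of $\cX\setminus P_1$, and is non-zero.

Now let $m\geq2$. Number the boundary components so that $m_1\geq m_2\geq\cdots$, putting $m_2=0$ if $b=1$. Set
\[
 (t,G)=\begin{cases}(\lfloor m_1/2\rfloor,\ 2P_1)&\text{if }m_1\geq2m_2,\\ (m_2,\ P_1+P_2)&\text{otherwise.}\end{cases}
\]
Then $t\geq1$ and all coefficients of $D-tG$ lie between $0$ and $t$. So $D-tG=P_{J_1}+\dots+P_{J_t}$ for some subsets $J_i$. The convolution
\[
 \cM=\cC_{J_1}^{*(2+|J_1|)}*\dots*\cC_{J_t}^{*(2+|J_t|)}
\]
has $m$ factors in all. By Lemma~\ref{lem:det}, it has a summand $\approx\delta_{D+t(K-G)}$. By \eqref{eq:delta}, $E_D^{-1}(\cM)$ contains $H^2_N(\widetilde B;\QQ)$, where $N$ is the proper analytic subset $\{t(K-G)\sim0\}$.

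This group has one factor $\QQ$ for each component of $N$ of codimension one. Now $N$ contains the hypersurface $\{G\sim K\}$, on which $P_1$ is a Weierstrass point or is conjugate to $P_2$. This hypersurface has infinitely many components. Indeed, a lift of $G-K$ to $\VV$ takes locally constant values in $H_1(X;\ZZ)$ on it, and pushing $P_1$ around a loop $\lambda$ changes the value by $[\lambda]$ or $2[\lambda]$. Hence $E_D^{-1}(\cM)$ is infinite-dimensional.

By \eqref{eq:CJ}, the fibre of $\cM\to\cC^{*m}$ is a finite iterated extension of complexes $\cC^{*(m-i)}*\delta_{D'}[-i]$. Here $1\leq i\leq m$ and $D'$ is a divisor of degree $i$ supported on the $P_j$. Applying $E_D^{-1}$ to such a complex gives $E^{-1-i}_{D-D'}(\cC^{*(m-i)})$. For $i<m$ this is zero, by Lemma~\ref{lem:E}. For $i=m$ it is a local cohomology group of $\widetilde B$ in degree $2-m\leq0$, by \eqref{eq:delta}, so it has dimension at most one. Thus $E_D^{-1}(\cM)\to E_D^{-1}(\cC^{*m})$ has finite-dimensional kernel, and its target is non-zero.
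\end{proof}

\subsection{One marked point}

For $m=1$ there is a direct construction in every genus.

\begin{proposition}\label{pp:one}
If $g\geq2$ and $m=1$, then $H^{\aleph-1}(Z^\circ,F^\circ)\neq0$ for the data of type $\surf$ and some local system of rank one.
\end{proposition}

\begin{proof}
Write $P=P_1$, $U=X\setminus P$ and $d=2g-1$, so that $\aleph=2d+1$. Consider the map
\[
 v\colon\Sym^dU\to\Jac X,\qquad v(D)=D-K-P.
\]
It misses $0$, since $P$ is a base point of $|K+P|$. By Riemann-Roch, it is a bundle of affine spaces over $\Jac X\setminus0$.

Fix a character $\chi\colon H_1(X;\ZZ)\to\CC^*$ of infinite order. It defines a local system on $\Jac X$, and we use the pull-backs and external products of this as coefficients. As $H^*(\Jac X;\chi)=0$, there is a non-zero class $\alpha\in H^d(\Jac X\setminus0;\chi)$. Let $v_1$ and $v_2$ be the values of $v$ on the first $d$ and the next $d$ points $z_i$, and put $\beta=v_1^*\alpha\cup v_2^*\alpha$. This class has degree $2d=\aleph-1$. It is defined on all of $Z^\circ$, because $\widetilde B$ is contractible.

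We first show that $\beta\neq0$ on $Z^\circ$. By transfer and the K\"unneth formula, it is non-zero on $U^{2d}$. A diagonal stratum with $s$ distinct points has twisted cohomology only in degree $s$. This follows from the Fadell-Neuwirth fibrations, whose fibres are punctured surfaces with non-trivial coefficients. For $s<2d$, the local cohomology along the stratum thus lies in degree $4d-s>2d$. So $\beta\neq0$ on $\Conf_{2d}(U)$.

Consider the $H_1(X;\ZZ)$-covering of $\Conf_{2d}(U)$ defined by the sum of the points. Its chain complex is equivalent to a finite free complex over the group ring. After localising at $\chi$, it is equivalent to a free module in degree $2d$, because its specialisation at $\chi$ has homology only in that degree. So every twisted homology class lifts to the covering, and $\beta$ remains non-zero there. Finally, shrinking $U$ by a collar and putting the last point at a fixed place in the collar maps this covering to $Z^\circ$, compatibly with $\beta$.

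On $F^\circ$ we have $v_1+v_2+z_\aleph-P=0$. So there $\beta$ is pulled back from a bundle over $\widetilde B$ with fibre
\[
 \{(z,v_1)\in U\times\Jac X : v_1\neq0,\ v_1\neq P-z\}.
\]
This fibres over $U$ with fibre a twice-punctured torus, as $P-z\neq0$. It has no cohomology above degree $1+(2g-1)=2g$, which is less than $2d$. Hence $\beta$ vanishes on $F^\circ$, and it lifts to a non-zero relative class.
\end{proof}

\subsection{Higher connectedness}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Let $T$ be a triangulation of an unpunctured marked surface of genus $g\geq2$, with $b$ boundary components and $m$ marked points, and let $\aleph=4g-4+2b+m$.
\begin{enumerate}
\item The space $\Stap(\Gamma_T)$ is $(\aleph-g-1)$-connected, that is, $(3g+2b+m-5)$-connected.
\item If $g=2$, then its first non-zero homotopy group is $\pi_{\aleph-2}=\pi_{2b+m+2}$.
\item If $m=1$, then its first non-zero homotopy group is $\pi_j$ for some $j$ with $3g-1\leq j\leq4g-3$.
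\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:F} and Theorem~\ref{thm:AJ}, the reduced homology of $\Stap(\Gamma_T)$ vanishes in degrees at most $\aleph-g-1$. The space is simply connected by Theorem~\ref{thm:KQ}, so the Hurewicz theorem gives (1). If $g=2$ or $m=1$, then it is not $(\aleph-2)$-connected, by Proposition~\ref{pp:two} or Proposition~\ref{pp:one}. Together with (1), this gives (2) and (3).
\end{proof}

The theorem translates into a statement about quadratic differentials and the spherical twist group.

\begin{corollary}
Let $\surf$ have genus $g\geq2$. Then $\pi_j\FQuad(\surf)=0$ for $2\leq j\leq\aleph-g-1$. With any local coefficients, the natural map
\[
 H_j(\FQuad(\surf))\to H_j(\ST(\Gamma_T))
\]
is an isomorphism for $j<\aleph-g$ and is surjective for $j=\aleph-g$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:KQ}, $\Stap(\Gamma_T)$ is the homotopy fibre of the map from $\FQuad(\surf)$ to the classifying space of $\ST(\Gamma_T)$. By Theorem~\ref{thm:main}, this map is $(\aleph-g)$-connected.
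\end{proof}

\begin{thebibliography}{CHQY2}

\bibitem[B]{B} T.~Bridgeland, Stability conditions on triangulated categories, \emph{Ann. of Math.} 166 (2007), 317--345.

\bibitem[BS]{BS} T.~Bridgeland and I.~Smith, Quadratic differentials as stability conditions, \emph{Publ. Math. IH\'ES} 121 (2015), 155--278.

\bibitem[Br]{Br} S.~A.~Broughton, Milnor numbers and the topology of polynomial hypersurfaces, \emph{Invent. Math.} 92 (1988), 217--241.

\bibitem[CHQY1]{CHQY1} D.~Chen, J.~Huang, Y.~Qiu and F.~Yu, Non-asphericity of strata of genus-one differentials and stability spaces, arXiv:2606.24135.

\bibitem[CHQY2]{CHQY2} D.~Chen, J.~Huang, Y.~Qiu and F.~Yu, Non-asphericity of strata of Abelian differentials: fundamental groups and Smith theory, arXiv:2612.02401.

\bibitem[DPS]{DPS} A.~Dimca, S.~Papadima and A.~Suciu, Non-finiteness properties of fundamental groups of smooth projective varieties, \emph{J. Reine Angew. Math.} 629 (2009), 89--105.

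\bibitem[DL]{DL} I.~Dolgachev and A.~Libgober, On the fundamental group of the complement to a discriminant variety, in \emph{Algebraic Geometry}, Lecture Notes in Math. 862, Springer, 1981, 1--25.

\bibitem[HM]{HM} J.~Hubbard and H.~Masur, Quadratic differentials and foliations, \emph{Acta Math.} 142 (1979), 221--274.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[KQ]{KQ} A.~King and Y.~Qiu, Cluster exchange groupoids and framed quadratic differentials, \emph{Invent. Math.} 220 (2020), 479--523.

\bibitem[M]{M} D.~Massey, The Sebastiani-Thom isomorphism in the derived category, \emph{Compositio Math.} 125 (2001), 353--362.

\bibitem[Q]{Q} Y.~Qiu, Moduli spaces of quadratic differentials: Abel-Jacobi map and deformation, arXiv:2403.10265.

\bibitem[Sa]{Sa} N.~Salter, Fundamental groups of strata of abelian differentials of low codimension, arXiv:2509.25357.

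\bibitem[Sch]{Sch} J.~Sch\"urmann, \emph{Topology of Singular Spaces and Constructible Sheaves}, Monografie Matematyczne 63, Birkh\"auser, 2003.

\bibitem[W]{W} R.~Weissauer, Brill-Noether sheaves, arXiv:math/0610923.

\end{thebibliography}

\end{document}
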